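\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bA{{\mathbb A}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bfF{{\bf F}}
\newcommand\bfT{{\bf T}}
\newcommand\bfV{{\bf V}}
\newcommand\bfX{{\bf X}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\cX{{\mathcal X}}
\newcommand\ucA{\underline{\mathcal A}}
\newcommand\ucC{\underline{\mathcal C}}
\newcommand\ucS{\underline{\mathcal S}}
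\newcommand\ucT{\underline{\mathcal T}}
\newcommand\ucX{\underline{\mathcal X}}
\newcommand\Aut{{\rm Aut}}
\newcommand\End{{\rm End}}
\newcommand\Ext{{\rm Ext}}
\newcommand\Gal{{\rm Gal}}
\newcommand\Hom{{\rm Hom}}
\newcommand\id{{\rm id}}
\DeclareMathOperator\rk{rk}

\begin{document}

\title{Rigidity of categories of commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated field of characteristic $0$ is determined by its category of abelian varieties. Over such fields, we classify the equivalences between the categories of tori, of abelian varieties, of semi-abelian varieties, and of all commutative algebraic groups. For semi-abelian varieties, they all come from field isomorphisms and quadratic twists. The main step is a strengthening of the theorem of Neukirch, Uchida and Pop. For any one prime $\ell$ different from the characteristic, the abelian or derived category of mod $\ell$ Galois representations, \emph{without its tensor product}, determines an infinite finitely generated field up to perfect closure.
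\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to find how much of a field $k$ is retained by the category $\cC_k$ of commutative algebraic $k$-groups, and by its full subcategories $\cT_k$, $\cA_k$, $\cS_k$ of tori, abelian varieties and semi-abelian varieties. Brion proved that the isogeny category $\ucC_k$ is hereditary \cite{Br1}. In \cite{Br2}, he identified it with a category of modules over an explicit ring and showed that its center is $\bQ$ in characteristic $0$. From this Morita-theoretic viewpoint, it remains to decide when two such categories are equivalent, and to describe the equivalences. We do this for the categories themselves, before isogenies are inverted, over finitely generated fields of characteristic $0$.

The category $\cC_k$ determines $k$ for a trivial reason: $\End(\bG_a)=k$. This argument is not available for $\cT_k$, $\cA_k$ or $\cS_k$, where the morphisms form finitely generated abelian groups. In fact, the isogeny categories $\ucA_k$ of the fields under consideration are all equivalent (Proposition \ref{prop:forget}). Nevertheless, \emph{each of the categories $\cT_k$, $\cA_k$, $\cS_k$ determines $k$}. Moreover, \emph{every equivalence $\cS_k\to\cS_{k'}$ is a quadratic twist followed by base change along a unique isomorphism $k\to k'$}. For tori and abelian varieties there is one more family of equivalences, given by ideles. The precise statement is Theorem \ref{thm:main}; the group of autoequivalences of $\cC_k$ is computed in Corollary \ref{cor:all}.

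These results rest on a theorem about finite groups, that is, about Galois modules. By work of Neukirch, Uchida and Pop, an infinite finitely generated field $k$ is determined up to perfect closure by its absolute Galois group $\Gamma_k$ (see \cite[Chap.~XII]{NSW}, \cite{Uc,Po1,Po2,Sz}). By Tannaka duality, the category of representations of $\Gamma_k$ together with its symmetric tensor product carries the same information. We show that the tensor product can be forgotten: \emph{every equivalence between the categories of mod $\ell$ Galois representations of two such fields is induced by an isomorphism of perfect closures, up to a twist by a character} (Theorem \ref{thm:galois}). Here $\ell$ is any one prime which is invertible in both fields. Also, every triangulated equivalence of the derived categories preserves the hearts, up to a shift (Theorem \ref{thm:derived}).

Recent refinements of the Neukirch--Uchida theorem, such as \cite{ST,KS}, replace $\Gamma_k$ with a smaller quotient but still start from an isomorphism of groups. We start from a Morita equivalence of completed group algebras and produce an isomorphism of groups, to which the classical theorem is then applied. Thus, our result solves an isomorphism problem for group rings. The closest positive results known to us are those of Roggenkamp--Scott and Weiss on the rings $\bZ_\ell G$ for finite $\ell$-groups $G$ (see \cite{RS,We}). For finite groups, the problem has a negative answer over $\bF_2$, even for $2$-groups \cite{GMR}, and also over $\bZ$ \cite{He}. Our statements are modeled on the reconstruction theorem of Bondal and Orlov \cite{BO}. Related theorems recover a scheme from the category of schemes over it \cite{vD}, or certain varieties from their constructible sheaves \cite[Thm.~5.4.1]{KLOS}. The latter goes through the Zariski topology, which gives no information for a field.

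The idea of the proof is as follows. An equivalence endows the category of Galois modules with a second tensor product. An argument of Eckmann--Hilton type relates this product to the Yoneda product of extensions, which is intrinsic. We detect Yoneda products on decomposition groups, where they are given by tame symbols; the use of $H^2$ of decomposition groups goes back to Neukirch. A count of cocycles then forces the two tensor products to be isomorphic. So the field is recovered from the groups $\Ext^2$, which vanish in the isogeny category.

Section \ref{sec:mod} carries out this argument for a class of profinite groups, and does not involve algebraic groups. Section \ref{sec:groups} combines it with the theorems of Faltings and Mordell--Weil and with the description of extensions in \cite{Br2}. Along the way, we show that the center of $\ucS_k$ is $\bQ$ for every field $k$ which is not locally finite (Proposition \ref{prop:graph}). This answers a question raised in \cite[Rem.~3.3]{Br2}.

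\medskip

\noindent
{\bf Notation and conventions.}
Throughout, $\ell$ is a prime, $q>1$ is a power of $\ell$, and $\Lambda:=\bZ/q$. For a profinite group $\Gamma$, let $\cM_q(\Gamma)$ be the category of finite discrete $\Gamma$-modules killed by $q$, and let $\cM_{\ell^\infty}(\Gamma)$ be the union of these categories. An object of $\cM_q(\Gamma)$ is called \emph{free} if it is free over $\Lambda$; its rank is denoted by $\rk$. Homomorphisms and cochains of profinite groups are continuous. An equivalence of additive categories is automatically additive. We write $\Aut(\cX)$ for the group of isomorphism classes of autoequivalences of $\cX$.

\section{A rigidity theorem for module categories}
\label{sec:mod}

\subsection{Test triples}

Let $\Gamma$ be a profinite group and $U$ an open normal subgroup. A \emph{test triple} for $U$ (modulo $q$) consists of a closed subgroup $D\subset U$ and two homomorphisms $x,y:U\to\Lambda$ such that:

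\begin{enumerate}
\item[(a)] $D$ is topologically generated by two elements.
\item[(b)] $x$ and $y$ vanish on $\gamma D\gamma^{-1}$ for all $\gamma\in\Gamma\setminus U$.
\item[(c)] In $H^2(D,\Lambda)$, we have $x\cup x=y\cup y=0$, and $x\cup y$ has order $q$.
\end{enumerate}

By (c), there exists $\sigma\in D$ with $x(\sigma)=1$. We say that $\Gamma$ has \emph{enough test triples} (for $\ell$) if for each $q$ there is an open subgroup $U_q$ with the following property: every open normal subgroup $U$ of $\Gamma$ contained in $U_q$ admits a test triple, and is topologically generated by the groups $D$ of its test triples. When $q$ is fixed, such subgroups $U$ are called \emph{small}.

\begin{proposition}\label{prop:test}
Let $k$ be an infinite finitely generated field in which $\ell$ is invertible. Then $\Gamma=\Gamma_k$ has enough test triples.
\end{proposition}

\begin{proof}
Let $U_q$ be the absolute Galois group of $k(\mu_{\ell q})$. Consider open normal subgroups $U_1\subset U$ of $\Gamma$ contained in $U_q$, with fixed fields $L_1\supset L$, and let $g\in U/U_1$. It suffices to find a test triple for $U$ such that the image of $D$ in $U/U_1$ contains $g$.

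Choose a regular finitely generated $\bZ[1/\ell]$-algebra with fraction field $k$, over which the integral closures $O\subset L$ and $O_1\subset L_1$ are finite \'etale. These rings have positive dimension. By the Chebotarev density theorem for schemes \cite[\S2.7]{Se}, there is a maximal ideal $\mathfrak m_1\subset O_1$ whose stabilizer in $\Gamma/U_1$ is generated by $g$. Then $\mathfrak m:=\mathfrak m_1\cap O$ has trivial stabilizer in $\Gamma/U$. By the Chinese remainder theorem, there exist $a,b\in O$ such that $a\in\mathfrak m\setminus\mathfrak m^2$, the class of $b$ generates $(O/\mathfrak m)^*$, and
\[ a\equiv b\equiv1 \pmod{\gamma\mathfrak m}\qquad(\gamma\in\Gamma\setminus U). \]
Let $x,y:U\to\mu_q\cong\Lambda$ be the Kummer characters of $b,a$ respectively.

Complete $a$ to a regular system of parameters of $O_{\mathfrak m}$. The associated lexicographic valuation $w$ of $L$ has center $\mathfrak m$ and residue field $O/\mathfrak m$, and $w(a)$ is not divisible by $\ell$ in $w(L^*)$. Extend $w$ to a separable closure, so that its center in $O_1$ is $\mathfrak m_1$. In the decomposition group of $w$ in $U$, choose a lift $\sigma$ of the Frobenius. Its image in $U/U_1$ generates $\langle g\rangle$, and $x(\sigma)$ generates $\Lambda$. As $L(a^{1/q})/L$ is totally and tamely ramified at $w$, there is an element $\tau$ of the inertia group such that $y(\tau)$ generates $\Lambda$. Let $D$ be the closed subgroup generated by $\sigma$ and $\tau$.

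For $\gamma\notin U$, the elements $a$ and $b$ are $q$th powers in the henselization of $L$ at $\gamma w$. This proves (b). Next, let $F$ be the fixed field of $D$; it is henselian for $w$. The cup products in (c) are the classes of the cyclic algebras $(b,b)$, $(a,a)$ and $(b,a)$ over $F$. The first two are split, since $-1$ is a $q$th power in $L$. The extension $F(b^{1/q})/F$ is unramified of degree $q$, so its norms have values in $q\,w(F^*)$. If $(b,a)$ had order less than $q$, then $a^{q/\ell}$ would be a norm, and hence $w(a)\in\ell\,w(F^*)$. The extension $F(a^{1/\ell})/F$ would then be unramified, contrary to the choice of $\tau$.
\end{proof}

Until the end of Subsection \ref{subsec:two}, we assume that $\Gamma$ has enough test triples, and we fix $q$.

Let $(D,x,y)$ be a test triple for $U$, and $W\in\cM_q(\Gamma)$ a module on which $U$ acts trivially. For $z\in\{x,y\}$ and $w\in W$, let $[zw]\in H^1(\Gamma,W)$ be the corestriction of $zw\in\Hom(U,W)$. Its restriction to $U$ is the homomorphism
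\begin{equation}\label{eqn:cor}
u\longmapsto\sum_{\gamma\in\Gamma/U}z(\gamma^{-1}u\gamma)\,\gamma w.
\end{equation}
By (b), \emph{the restriction of $[zw]$ to $D$ equals $zw$}.

\begin{lemma}\label{lem:scalar}
For any $m\geq1$, every natural endomorphism of the functor $(X_1,\ldots,X_m)\mapsto X_1\otimes\cdots\otimes X_m$, from $m$-tuples of free objects to $\cM_q(\Gamma)$, is the multiplication by an element of $\Lambda$. In particular, $\Gamma$ has trivial center.
\end{lemma}

\begin{proof}
Evaluating on regular representations of finite quotients, we see that the endomorphism is the action of some $\mu\in\Lambda[[\Gamma^m]]$ which commutes with the diagonal copy of $\Gamma$. View $\mu$ as a $\Lambda$-valued measure on $\Gamma^m$, invariant under simultaneous conjugation.

Let $U$ be small, with test triple $(D,x,y)$, and let $\sigma\in D$ satisfy $x(\sigma)=1$. Consider a coset $B=\gamma_1U\times\cdots\times\gamma_mU$ with $\gamma_i\notin U$ for some $i$, and the function $f(\gamma_1u_1,\ldots,\gamma_mu_m):=x(u_i)$ on $B$. Since
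\[ \sigma\gamma_iu_i\sigma^{-1}=\gamma_i\,(\gamma_i^{-1}\sigma\gamma_i)\,u_i\,\sigma^{-1}, \]
conjugation by $\sigma$ preserves $B$ and decreases $f$ by $1$. So the $q$ fibers of $f$ have the same measure, and $\mu(B)=0$. Thus, the image of $\mu$ in $\Lambda[(\Gamma/U)^m]$ is a scalar for every small $U$.
\end{proof}

\subsection{Two tensor products}
\label{subsec:two}

Let $\Gamma'$ be a profinite group, and
\[ \bfF:\cM_q(\Gamma)\longrightarrow\cM_q(\Gamma') \]
an equivalence. A module is free if and only if the kernel of the multiplication by $\ell$ is the image of the multiplication by $q/\ell$. Hence $\bfF$ preserves freeness. We transport the symmetric monoidal structure of $\cM_q(\Gamma')$ to $\cM_q(\Gamma)$ via $\bfF$. This yields a product $\boxtimes$ with unit $E$, where $\bfF(E)\cong\Lambda$. The product of two free objects is free, and $-\boxtimes X$ is exact when $X$ is free. For free objects $X,Y$, we identify $\Ext^1(X,Y)$ with $H^1(\Gamma,\Hom_\Lambda(X,Y))$. We write $\partial(e)$ for the connecting maps of an extension $e$ in the cohomology of a subgroup $D$.

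Let $V,X$ be free, let $U$ be a small subgroup acting trivially on $E,V,X$, and let $(D,x,y)$ be a test triple for $U$. We make no assumption on the action of $U$ on $V\boxtimes X$. Choose bases of $E$ and $V$, and let $f_1,\ldots,f_m\in\Hom_\Lambda(E,V)$ be the corresponding matrix units. For $z\in\{x,y\}$, we have classes $[zf_s]\in\Ext^1(E,V)$, and hence $[zf_s]\boxtimes X\in\Ext^1(X,V\boxtimes X)$.

\begin{lemma}\label{lem:key}
The homomorphism $X^{2m}\to H^1(D,V\boxtimes X)$ given by
\[ (\xi_s,\eta_s)_s\longmapsto\sum_s\partial([xf_s]\boxtimes X)\,\xi_s+\partial([yf_s]\boxtimes X)\,\eta_s \]
is injective. Consequently, $Y:=V\boxtimes X$ satisfies
\begin{equation}\label{eqn:count}
q^{\,2\rk(E)\rk(V)\rk(X)}\leq |Y|\cdot|Y^D|.
\end{equation}
\end{lemma}

\begin{proof}
Let $e\in\Ext^1(E,V)$ and $c\in\Ext^1(X,E)$. The $\boxtimes$-product of the two short exact sequences is a $3\times3$ diagram of $\Gamma$-modules with exact rows and columns. Its connecting maps anticommute. In view of the unit constraints, this means that
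\begin{equation}\label{eqn:eh}
\partial(V\boxtimes c)\circ\partial(e\boxtimes X)=-\,\partial(e)\circ\partial(c)
\end{equation}
as maps from $X=H^0(D,X)$ to $H^2(D,V)=H^2(D,\Lambda)\otimes V$.

Let $(\xi_s,\eta_s)_s$ lie in the kernel. Apply $\partial(V\boxtimes c)$, where $c=[yg]$ and $g\in\Hom_\Lambda(X,E)$. By \eqref{eqn:eh} and (c), we obtain
\[ (x\cup y)\otimes\sum_sf_s(g(\xi_s))=0. \]
As $x\cup y$ has order $q$ and $V$ is free, it follows that $\sum_sf_s(g(\xi_s))=0$. Take $g(\xi)=\lambda(\xi)\varepsilon$, where $\lambda$ is a linear form on $X$ and $\varepsilon$ a basis vector of $E$. The non-zero vectors $f_s(\varepsilon)$ form a basis of $V$. Letting $\lambda$ and $\varepsilon$ vary, we get $\xi_s=0$ for all $s$. The classes $c=[xg]$ give $\eta_s=0$ in the same way.

By (a), there are at most $|Y|^2$ cocycles $D\to Y$, and there are $|Y|/|Y^D|$ coboundaries. So $|H^1(D,Y)|\leq|Y|\cdot|Y^D|$, which yields \eqref{eqn:count}.
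\end{proof}

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[{\rm(i)}] $E$ has rank $1$.
\item[{\rm(ii)}] If $\Gamma'$ has enough test triples, then $\bfF$ preserves ranks.
\item[{\rm(iii)}] Assume that $\bfF$ preserves ranks. If a small subgroup acts trivially on $E$ and on the free objects $V,X$, then it acts trivially on $V\boxtimes X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eqn:count}, we have $\rk(V\boxtimes X)\geq\rk(E)\rk(V)\rk(X)$ for all free $V,X$. Take $V=X=E$.

(ii) Let $G'$ be a finite quotient through which $\Gamma'$ acts on $\bfF(V)$, and choose $X$ with $\bfF(X)\cong\Lambda[G']$. Then $V\boxtimes X\cong X^r$, where $r=\rk\bfF(V)$. The above inequality gives $r\geq\rk(V)$. The opposite inequality follows by exchanging $\Gamma$ and $\Gamma'$.

(iii) The module $Y=V\boxtimes X$ now has rank $\rk(V)\rk(X)$. So \eqref{eqn:count} gives $Y^D=Y$ for every test triple of the small subgroup, and the groups $D$ generate that subgroup.
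\end{proof}

\begin{proposition}\label{prop:monoidal}
Assume that $\bfF$ preserves ranks and that $E=\Lambda$. Then the restriction of $\bfF$ to free objects admits a structure of symmetric monoidal functor.
\end{proposition}

\begin{proof}
Let $V,X$ be free and $Y:=V\boxtimes X$. Choose a small subgroup $U$ acting trivially on $V,X,Y$. By restriction, each $e\in\Ext^1(\Lambda,V)$ defines a $\Gamma$-equivariant homomorphism $e:U\to V$. Its kernel $U_e$ is a small subgroup. Likewise, $e\boxtimes X$ defines an equivariant homomorphism
\[ \beta(e,-):U\longrightarrow\Hom_\Lambda(X,Y), \]
which is additive in $e$. The group $U_e$ acts trivially on the middle term $P$ of $e$, and hence on $P\boxtimes X$ by Lemma \ref{lem:rank}(iii). In other words,
\begin{equation}\label{eqn:kernel}
e(u)=0\ \Longrightarrow\ \beta(e,u)=0.
\end{equation}

We claim that $\beta(e,u)$ depends only on $v:=e(u)$. Suppose that also $e'(u')=v$. Choose a test triple $(D_1,x_1,y_1)$ for $U_1:=U_e\cap U_{e'}$, and set $e_0:=[x_1v]$. This class comes from $H^1(\Gamma,V_0)$, where $V_0$ is the submodule generated by $v$; thus, $e_0(U)\subset V_0$. Also, $e_0(U_1)$ is a submodule containing $v$, so it equals $V_0$. Hence there exist $u_1\in uU_1$ and $u'_1\in u'U_1$ with $e_0(u_1)=e_0(u'_1)=v$. By \eqref{eqn:kernel} and additivity in both variables,
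\[ \beta(e,u)=\beta(e,u_1)=\beta(e_0,u_1)=\beta(e_0,u'_1)=\beta(e',u'_1)=\beta(e',u'). \]
This proves the claim.

Now fix a test triple $(D,x,y)$ for $U$, and $\sigma\in D$ with $x(\sigma)=1$. Every $v\in V$ equals $[xv](\sigma)$, and $[xv]$ is additive in $v$. So there is a unique homomorphism
\[ \psi_{V,X}:V\otimes X\longrightarrow V\boxtimes X,\qquad e(u)\otimes\xi\longmapsto\beta(e,u)\,\xi. \]
It does not change when $U$ is shrunk. It is equivariant because $e$ and $\beta(e,-)$ are. It is natural in $V$ and $X$, since
\[ (f_*e)\boxtimes X=(f\boxtimes X)_*(e\boxtimes X),\qquad (V\boxtimes g)_*(e\boxtimes X)=g^*(e\boxtimes X_1) \]
for all morphisms $f:V\to V_1$ and $g:X\to X_1$ of free objects.

For $v\in V$ and $\xi\in X$, the class $\partial([xv]\boxtimes X)\,\xi\in\Hom(D,Y)$ is $x\cdot\psi_{V,X}(v\otimes\xi)$. So $\psi_{V,X}$ is injective by Lemma \ref{lem:key}. It is bijective, as its source and target have the same rank.

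It remains to check that $\psi$ is compatible with the unit, symmetry and associativity constraints. In each case, the two isomorphisms to be compared differ by a natural automorphism of $X_1\otimes\cdots\otimes X_m$, with $m\leq3$. This is a scalar by Lemma \ref{lem:scalar}. Since $\psi_{\Lambda,\Lambda}$ is the canonical identification, taking all $X_i=\Lambda$ shows that the scalar is $1$.
\end{proof}

\subsection{Equivalences of module categories}

For a homomorphism $\alpha:\Gamma'\to\Gamma$, we denote by $\alpha^*$ the pull-back of modules. For a character $\chi$, we denote by $\chi\otimes-$ the twist by $\chi$. In the next two statements we allow $q=\ell^\infty$, with $\Lambda=\bZ_\ell$.

\begin{theorem}\label{thm:rigid}
Let $\Gamma,\Gamma'$ be profinite groups, where $\Gamma$ has enough test triples. Let $\bfF:\cM_q(\Gamma)\to\cM_q(\Gamma')$ be an equivalence. Assume that $\Gamma'$ has enough test triples, or that $\bfF$ preserves the orders of modules. Then
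\[ \bfF\cong\alpha^*(\chi\otimes-) \]
for a unique character $\chi:\Gamma\to\Lambda^*$ and an isomorphism $\alpha:\Gamma'\to\Gamma$, unique up to conjugation.
\end{theorem}

\begin{proof}
Assume first that $q$ is finite. By Lemma \ref{lem:rank}, $\bfF$ preserves ranks and $E$ is a character. Replacing $\bfF$ with $\bfF(E\otimes-)$, we may assume that $E=\Lambda$. Then $\bfF$ is symmetric monoidal on free objects, and we follow the usual Tannakian argument.

For a finite quotient $G$ of $\Gamma$, let $B_G$ be the algebra of functions $G\to\Lambda$. The group $\Gamma$ acts on it by right translations, and $G$ acts by left translations. Then $\bfF(B_G)$ is a commutative $\Lambda$-algebra, finite and free, with commuting actions of $\Gamma'$ and $G$. The isomorphism $B_G\otimes B_G\to\prod_GB_G$ is preserved by $\bfF$. So $\bfF(B_G)$ is the algebra of a $G$-torsor over $\Lambda$; in particular, it is \'etale.

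We show that this torsor is trivial. Every finite \'etale $\Lambda$-algebra has a Frobenius automorphism, which commutes with all algebra homomorphisms. That of $\bfF(B_G)$ is the image under $\bfF$ of an automorphism of the algebra $B_G$ commuting with $\Gamma$ and $G$. Such an automorphism is the translation by a central element of $G$. As $G$ varies, these elements define a central element of $\Gamma$, which is trivial by Lemma \ref{lem:scalar}.

Thus, $\bfF(B_G)$ is the algebra of functions on a finite set $S_G$, with a simply transitive left action of $G$ and a commuting right action of $\Gamma'$. Choose $s\in\varprojlim S_G$, and define a homomorphism $\alpha:\Gamma'\to\Gamma$ by $s\gamma'=\alpha(\gamma')s$. Let $X$ be any object on which $\Gamma$ acts through $G$, and $X_0$ the underlying $\Lambda$-module. Then $X\cong(B_G\otimes_\Lambda X_0)^G$ naturally. Equivalences commute with invariants under finite groups and with tensor products by finite $\Lambda$-modules. Hence
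\[ \bfF(X)\cong(\bfF(B_G)\otimes_\Lambda X_0)^G\cong\alpha^*X, \]
where the second map is evaluation at $s$. These isomorphisms are natural and compatible with changes of $G$. So $\bfF\cong\alpha^*$. As $\alpha^*$ is essentially surjective, $\alpha$ is injective. As $\alpha^*$ is fully faithful, the $\Gamma'$-invariants of each $B_G$ are the constants, and hence $\alpha$ is surjective.

For uniqueness, $\chi$ is determined by $E$. Let $\alpha$ be an automorphism of $\Gamma$, and $t:\id\to\alpha^*$ an isomorphism, scaled so that $t_\Lambda=1$. By Lemma \ref{lem:scalar}, we have $t_{X\otimes Y}=t_X\otimes t_Y$ for free $X,Y$. So $t$ acts on each $B_G$ by an algebra automorphism commuting with left translations. It follows that $t$ is the action of an element of $\Gamma$, and $\alpha$ is the conjugation by that element.

Finally, let $q=\ell^\infty$. For each $n$, the restriction of $\bfF$ to $\cM_{\ell^n}(\Gamma)$ has the form $\alpha_n^*(\chi_n\otimes-)$. By uniqueness, we may take all $\alpha_n$ equal to one $\alpha$, and the $\chi_n$ are the reductions of one $\chi$. The isomorphisms between $\bfF$ and $\alpha^*(\chi\otimes-)$ on $\cM_{\ell^n}(\Gamma)$ form a non-empty set. This set is finite by Lemma \ref{lem:scalar}, since every object is a quotient of a free one. So the inverse limit of these sets is non-empty.
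\end{proof}

Let $k,k'$ be infinite finitely generated fields. The theorem of Neukirch, Uchida and Pop (see \cite{Sz} for an account) states that every isomorphism $\alpha:\Gamma_{k'}\to\Gamma_k$ is the conjugation by an isomorphism of algebraic closures, which restricts to an isomorphism $\varphi:k_i\to k'_i$ of perfect closures. The functor $\alpha^*$ is then the base change $\varphi_*$ of finite \'etale group schemes. Together with Proposition \ref{prop:test}, this yields:

\begin{theorem}\label{thm:galois}
Let $k,k'$ be infinite finitely generated fields in which $\ell$ is invertible. Every equivalence $\cM_q(\Gamma_k)\to\cM_q(\Gamma_{k'})$ is isomorphic to $\varphi_*(\chi\otimes-)$, for an isomorphism $\varphi:k_i\to k'_i$ and a character $\chi:\Gamma_k\to\Lambda^*$.
\end{theorem}

\begin{remark}
An isomorphism of completed group algebras induces an equivalence which preserves the orders of modules. So, for $k$ as above and \emph{any} profinite group $\Gamma'$, an isomorphism of topological rings $\bF_\ell[[\Gamma_k]]\cong\bF_\ell[[\Gamma']]$ forces $\Gamma'\cong\Gamma_k$. Also, $\Aut(\cM_2(\Gamma_\bQ))$ is trivial, and hence every continuous automorphism of $\bF_2[[\Gamma_\bQ]]$ is inner.
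\end{remark}

\subsection{Derived categories}

\begin{theorem}\label{thm:derived}
Assume that $\Gamma$ has enough test triples. Then every triangulated equivalence $\bfF:D^b(\cM_\ell(\Gamma))\to D^b(\cM_\ell(\Gamma'))$ restricts, after a shift, to an equivalence $\cM_\ell(\Gamma)\to\cM_\ell(\Gamma')$. In particular, if $k,k'$ are as in Theorem \ref{thm:galois} and $D^b(\cM_\ell(\Gamma_k))\cong D^b(\cM_\ell(\Gamma_{k'}))$, then $k_i\cong k'_i$.
\end{theorem}

\begin{proof}
Define $\boxtimes$ and $E$ by transport, as before. For a complex $X$, let $HX$ be its cohomology, viewed as a graded vector space, and let $P_X(t)$ be its Poincar\'e polynomial. We first show that $Y:=V\boxtimes X$ satisfies
\begin{equation}\label{eqn:poincare}
P_Y(t)\geq P_E(t^{-1})\,P_V(t)\,P_X(t)
\end{equation}
coefficientwise, for all complexes $V,X$.

Morphisms in the derived category are computed by hypercohomology. So, if a closed subgroup $D$ acts trivially on two complexes $X_1,X_2$, restriction yields a map
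\[ \Hom^*(X_1,X_2)\longrightarrow H^*(D,\bF_\ell)\otimes\Hom(HX_1,HX_2), \]
compatible with composition. Its $H^0(D)$-component is the induced map on cohomology.

Choose small subgroups $U_1\supset U_2\supset\cdots$ acting trivially on $E,V,X,Y$, with test triples $(D_i,x_i,y_i)$, such that $x_i$ and $y_i$ vanish on $U_{i+1}$. For $z\in\{x,y\}$ and homogeneous linear maps $f:HE\to HV$ and $g:HX\to HE$, corestriction from $U_i$ defines classes $[z_if]\in\Hom^*(E,V)$ and $[z_ig]\in\Hom^*(X,E)$. Consider the maps induced on cohomology by $[z_if]\boxtimes X$ and $V\boxtimes[z_ig]$, for all $z,f,g$. This collection of maps takes finitely many values, so it is the same for two indices $i<j$. Set
\[ e(z,f):=[z_jf]-[z_if],\qquad c(z,g):=[z_jg]-[z_ig],\qquad D:=D_j. \]
Formula \eqref{eqn:cor} also holds in hypercohomology, and shows that these classes restrict on $D$ to $z_jf$ and $z_jg$. Moreover, the restrictions of $e\boxtimes X$ and $V\boxtimes c$ have zero $H^0(D)$-component. So the $H^2(D)$-component of the identity $(V\boxtimes c)\circ(e\boxtimes X)=\pm\,e\circ c$ involves only the $H^1(D)$-components of the four factors.

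The proof of Lemma \ref{lem:key} now applies to these components, with homogeneous bases; the signs play no role since the $f_s$ are matrix units. It gives an injection of two copies of $\Hom(HE,HV)\otimes HX$ into $H^1(D,\bF_\ell)\otimes HY$, compatible with the grading of $HY$. As $\dim H^1(D,\bF_\ell)\leq2$, this proves \eqref{eqn:poincare}.

Taking $V=X=E$ and $t=1$, we get $\dim HE=1$. After a shift, we may assume that $P_E=1$. Suppose that $\bfF(V)$ is a module of dimension $r$ over a finite quotient $G'$ of $\Gamma'$, and choose $X$ with $\bfF(X)\cong\bF_\ell[G']$. Then $rP_X\geq P_VP_X$. Comparing the terms of highest and lowest degree, we see that $P_V$ is constant. So $\bfF^{-1}$ sends the heart into the heart. It therefore commutes with the cohomology functors, and induces an equivalence of hearts.
\end{proof}

\section{Equivalences between categories of algebraic groups}
\label{sec:groups}

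Except in Subsection \ref{subsec:graph}, the fields $k,k'$ are finitely generated of characteristic $0$, and $\Gamma:=\Gamma_k$. The letter $\cX$ stands for one of $\cT,\cA,\cS$. The isogeny category $\ucX_k$ is obtained by tensoring the groups of morphisms with $\bQ$. It is abelian of finite length, and $\ucT_k$, $\ucA_k$ are semi-simple (see \cite[\S\S3.1, 3.2]{Br2}). We choose sets $I$ and $J$ of representatives of the simple objects of $\ucT_k$ and $\ucA_k$. For $P\in I\sqcup J$, let $D_P$ be the division algebra $\End(P)_\bQ$, and $Z_P$ its center.

\subsection{The graph of simple objects}
\label{subsec:graph}

In this subsection, $k$ is an arbitrary field with separable closure $k_s$. For a torus $T$ with character group $\bfX(T)$ and an abelian variety $A$ with dual $\widehat A$, the Weil--Barsotti formula gives
\begin{equation}\label{eqn:wb}
\Ext^1_{\ucS}(A,T)\cong\Hom^\Gamma(\bfX(T),\widehat A(k_s)_\bQ)
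\end{equation}
(see \cite[\S3.2.4]{Br2}). Consider the bipartite graph with vertices $I\sqcup J$, in which $T$ and $A$ are joined when this space is non-zero. Since $\widehat A$ is isogenous to $A$, this means that $\bfX(T)_\bQ$ occurs in $A(k_s)_\bQ$.

\begin{proposition}\label{prop:graph}
If $k$ is not locally finite, then this graph is connected, and the center of $\ucS_k$ is $\bQ$.
\end{proposition}

\begin{proof}
The field $k$ contains a subfield $k_0$ equal to $\bQ$ or $\bF_p(t)$. Choose an elliptic curve $C$ over $k_0$ with geometric endomorphism ring $\bZ$. Let $\pi:C\to\bP^1$ be the quotient by $\pm1$, and $W:=C(k_s)_\bQ$.

We claim that $\Gamma$ acts faithfully on $W\otimes W$. Otherwise, some $\gamma\neq1$ acts on $W$ by a sign $\epsilon$. Choose $s_0\in k_s$ with $\gamma s_0\neq s_0$. Let $s=as_0+b$, where $a,b\in k_0$. Unless $s$ is a branch point, there exists $P\in C(k_s)$ with $\pi(P)=s$. Then $\gamma P-\epsilon P$ is a torsion point of degree at most $4$ over the finitely generated field $k_0(s_0,\gamma s_0)$. Being algebraic over $k_0$, it has bounded degree over $k_0$. By Northcott's theorem, it lies in a finite set independent of $s$. So the points $(s,\gamma s)$ lie on finitely many plane curves. But $(s,\gamma s)=a(s_0,\gamma s_0)+b(1,1)$, and these points are Zariski dense in the plane. This proves the claim.

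Identify $I$ with the set of simple discrete $\bQ\Gamma$-modules; these are self-dual. For such a module $\rho$, twisting $C$ by a lattice in $\rho$ gives an abelian variety $C_\rho$ with $C_\rho(k_s)_\bQ\cong W\otimes\rho$ (see \cite[Lem.~3.9]{Br2}). It is simple, since $\End(C_\rho)_\bQ=\End_\Gamma(\rho)$. If $\rho_2$ occurs in $W\otimes W\otimes\rho_1$, then it occurs in $W\otimes\rho$ for some simple $\rho\subset W\otimes\rho_1$. By self-duality, $\rho_1$ occurs in $W\otimes\rho$ as well. So $\rho_1$ and $\rho_2$ are both joined to $C_\rho$.

By the claim and compactness, any finite quotient of $\Gamma$ is a quotient of the image of $\Gamma$ in the automorphism group of some finite-dimensional submodule of $W\otimes W$. By Burnside's theorem, every simple module therefore occurs in a tensor power of $W\otimes W$. Thus, all vertices in $I$ lie in the connected component of $\bG_m$. Also, every $A\in J$ is joined to some torus, as $A(k_s)_\bQ\neq0$ by \cite{FJ} (see \cite[Rem.~3.3]{Br2}). So the graph is connected.

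An element of the center is determined by its values $z_P\in Z_P$ on the simple objects, and these satisfy $z_Tm=mz_A$ for all $m\in\Ext^1_{\ucS}(A,T)$ (see \cite[Prop.~2.15]{Br2}). If $m\neq0$ and one of $z_T,z_A$ is in $\bQ$, then both are equal. Since $Z_{\bG_m}=\bQ$, the last assertion follows.
\end{proof}

\subsection{Finite subgroups and Tate modules}

We identify the category $\cF_k$ of finite commutative $k$-group schemes with that of finite $\Gamma$-modules.

\begin{lemma}\label{lem:finite}
Every equivalence $\bfF:\cX_k\to\cX_{k'}$ induces an equivalence $\bfF_0:\cF_k\to\cF_{k'}$, with isomorphisms $\bfF_0(G[n])\cong\bfF(G)[n]$. If $u:G\to H$ maps $G[n]$ to $H[m]$, then $\bfF_0$ sends the restriction of $u$ to that of $\bfF(u)$.
\end{lemma}

\begin{proof}
Consider the category of pairs $(G,M)$, where $G\in\cX_k$ and $M\subset G$ is a finite subgroup; the morphisms $(G,M)\to(H,N)$ are \emph{all} the homomorphisms $M\to N$. This category is equivalent to $\cF_k$. Indeed, given $M$, there is a finite extension $L/k$ such that $M_L$ embeds in an object $H$ of $\cX_L$, and then $M$ embeds in the Weil restriction of $H$.

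A morphism $f$ is an isogeny if and only if $fg$ and $gf$ are the multiplication by a non-zero integer, for some $g$. So $\bfF$ preserves isogenies. For a finite subgroup $M\subset G$, let $M'$ be the kernel of $\bfF(G)\to\bfF(G/M)$. This defines a bijection between the finite subgroups of $G$ and those of $\bfF(G)$, with $G[n]'=\bfF(G)[n]$. For $u:G\to H$, we have $u(M)\subset N$ if and only if $u$ descends to a morphism $G/M\to H/N$. Hence these bijections respect inclusions and images.

A finite subgroup $Z\subset G\times H$ is the graph of a homomorphism $M\to N$ if and only if $p_1(Z)=M$, $p_2(Z)\subset N$, and $Z$ contains no non-zero finite subgroup of $0\times H$. In that case, $Z'$ is the graph of a homomorphism $M'\to N'$, and conversely. Given the graphs $Z_1\subset G\times H$ and $Z_2\subset H\times K$ of composable homomorphisms, the graph of the composite is $p_{13}(Z)$, where $Z$ is the largest finite subgroup of $G\times H\times K$ with $p_{12}(Z)\subset Z_1$ and $p_{23}(Z)\subset Z_2$. So composition is preserved as well. This yields $\bfF_0$. The last assertion holds because the graph of $u|_M$ is the image of $M$ under $(\id,u)$.
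\end{proof}

For $G\in\cS_k$, let $\bfT_\ell G$ be the Tate module. Set $\bfV_\ell G:=\bfT_\ell G\otimes\bQ$, $\bfT G:=\prod_\ell\bfT_\ell G$ and $\bfV G:=\bfT G\otimes\bQ$. Then $\bfV$ is an exact faithful functor from $\ucS_k$ to $\bA\Gamma$-modules, where $\bA$ is the ring of finite adeles of $\bQ$. The category $\cX_k$ is equivalent to that of pairs consisting of an object $G$ of $\ucX_k$ and a $\Gamma$-stable $\widehat\bZ$-lattice in $\bfV G$. We will use three classical facts.

\begin{enumerate}
\item[(T1)] If $G,H$ are both tori or both abelian varieties, then $\Hom(G,H)\otimes\bZ_\ell\cong\Hom_\Gamma(\bfT_\ell G,\bfT_\ell H)$.
\item[(T2)] $\Hom_\Gamma(\bfV_\ell A,\bfV_\ell T)=0$ for any abelian variety $A$ and torus $T$.
\item[(T3)] The map $\Ext^1_{\ucS}(A,T)\otimes\bQ_\ell\to\Ext^1_\Gamma(\bfV_\ell A,\bfV_\ell T)$ is injective.
\end{enumerate}

Here (T1) is Cartier duality for tori, and Faltings' theorem for abelian varieties \cite[Chap.~VI]{FW}. Next, (T2) holds because Frobenius elements have different weights on the two spaces. For (T3), formula \eqref{eqn:wb} allows us to pass to a finite extension of $k$, and hence to assume that $T=\bG_m$. Up to sign, the map is then the Kummer map $\widehat A(k)\otimes\bQ_\ell\to H^1(\Gamma,\bfV_\ell\widehat A)$. It is injective because $\widehat A(k)$ is finitely generated.

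We also use Cassels' theorem \cite{Ca}: for infinitely many primes $p$, there is an embedding $k\hookrightarrow\bQ_p$ taking a given finite subset of $k^*$ to units. Let $w$ be the induced valuation. Then
\begin{equation}\label{eqn:move}
w\circ s\neq w\quad\text{for every automorphism }s\neq\id\text{ of }k.
\end{equation}
Indeed, an automorphism preserving $w$ is continuous, and fixes the dense subfield $\bQ$. By weak approximation, it follows that $\Aut(k)$ acts faithfully on $k^*/k^{*2}$.

For $c\in k^*/k^{*2}$, we denote by $G^c$ the corresponding quadratic twist of $G$.

\begin{lemma}\label{lem:tate}
For every equivalence $\bfF:\cX_k\to\cX_{k'}$, there exist a unique isomorphism $\varphi:k\to k'$ and a unique $c\in k^*/k^{*2}$ such that $\bfT\bfF(G)\cong\bfT(\varphi_*G^c)$, naturally in $G$.
\end{lemma}

\begin{proof}
For each $\ell$, Lemma \ref{lem:finite} and Theorem \ref{thm:galois} yield an isomorphism $\varphi_\ell:k\to k'$, a character $\chi_\ell:\Gamma\to\bZ_\ell^*$, and natural isomorphisms
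\[ \bfT_\ell\bfF(G)\cong\varphi_{\ell*}(\chi_\ell\otimes\bfT_\ell G). \]
Let $H$ be $\bG_m$ if $\cX\neq\cA$, and an elliptic curve without complex multiplication if $\cX=\cA$. Comparing ranks of Tate modules, we see that each $\bfF(H^a)$ is a one-dimensional torus in the first case, and an elliptic curve in the second. In the first case, $\bfT_\ell\bfF(H)$ is a quadratic twist of $\bZ_\ell(1)$; in the second, its determinant is $\bZ_\ell(1)$. Either way, $\chi_\ell^2=1$, and so $\chi_\ell$ corresponds to a class $c_\ell\in k^*/k^{*2}$.

By (T1), we have isogenies
\[ \bfF(H)\sim\varphi_{\ell*}H^{c_\ell},\qquad \bfF(H^a)\sim\bfF(H)^{\varphi_\ell(a)}\quad(a\in k^*). \]
The geometric endomorphism ring of $\bfF(H)$ is $\bZ$, so its quadratic twists are pairwise non-isogenous. Thus, $\bfF$ determines the map induced by $\varphi_\ell$ on square classes, and hence $\varphi_\ell$ itself. It then determines $c_\ell$. So $\varphi_\ell$ and $c_\ell$ are unique and independent of $\ell$.
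\end{proof}

\subsection{Tori, abelian and semi-abelian varieties}

Let $\cX=\cT$ or $\cA$. Consider a family $z=(z_P)$ of finite ideles $z_P\in(Z_P\otimes\bA)^*$, indexed by the simple objects of $\ucX_k$. As $\ucX_k$ is semi-simple, $z$ defines an automorphism of the functor $\bfV$. Replacing each lattice $\bfT G$ with $z\,\bfT G$ yields an autoequivalence $\bfF_z$ of $\cX_k$, which we call an \emph{idelic twist}. It is a variant of Serre's tensor construction. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $k,k'$ be finitely generated fields of characteristic $0$.
\begin{enumerate}
\item[{\rm(i)}] Every equivalence $\cA_k\to\cA_{k'}$ or $\cT_k\to\cT_{k'}$ is isomorphic to a functor $G\mapsto\varphi_*(\bfF_z(G)^c)$, where $\varphi:k\to k'$ is an isomorphism, $c\in k^*/k^{*2}$, and $\bfF_z$ is an idelic twist.
\item[{\rm(ii)}] Every equivalence $\cS_k\to\cS_{k'}$ is isomorphic to a functor $G\mapsto\varphi_*(G^c)$.
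\end{enumerate}
In both cases, $\varphi$ and $c$ are unique. In particular,
\[ \Aut(\cS_k)\cong(k^*/k^{*2})\rtimes\Aut(k). \]
\end{theorem}

\begin{proof}
Lemma \ref{lem:tate} gives the uniqueness. It also reduces us to an autoequivalence $\bfF$ of $\cX_k$ equipped with a natural isomorphism $\theta_G:\bfT G\to\bfT\bfF(G)$ of $\Gamma$-modules. We keep the notation $\bfF$ for the induced autoequivalence of $\ucX_k$.

Let $P\in I\sqcup J$ be an object of $\ucX_k$. Then $\bfF(P)$ is simple, and by (T1) and (T2) there is an isomorphism $u_P:P\to\bfF(P)$ in $\ucX_k$. Write $\theta_P=\bfV(u_P)\,z_P$, where $z_P\in(D_P\otimes\bA)^*$ by (T1). The naturality of $\theta$ gives
\[ z_P\,d\,z_P^{-1}=u_P^{-1}\,\bfF(d)\,u_P\qquad(d\in D_P). \]
So conjugation by $z_P$ is an automorphism of $D_P$ which fixes the center. By the Skolem--Noether theorem, we may modify $u_P$ so that $z_P\in(Z_P\otimes\bA)^*$. Then $u_P\,d=\bfF(d)\,u_P$ for all $d$. By semi-simplicity, the $u_P$ extend to a natural isomorphism $u:\id\to\bfF$ on the tori and the abelian varieties of $\ucX_k$, with $\theta=\bfV(u)\,z$.

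If $\cX=\cT$ or $\cA$, then $u_G$ maps the lattice $z\,\bfT G$ onto $\bfT\bfF(G)$. So $\bfF\cong\bfF_z$, which proves (i).

Now let $\cX=\cS$. Since $\bA^*=\bQ^*\,\widehat\bZ^*$, we may multiply $\theta$ by an element of $\widehat\bZ^*$ so that $z_{\bG_m}\in\bQ^*$. We claim that $z_P\in Z_P^*$ for all $P$. Consider $T\in I$, $A\in J$ and a non-zero class $m\in M:=\Ext^1_{\ucS}(A,T)$. Let $m':=u_T^{-1}\,\bfF(m)\,u_A$; this is a non-zero element of $M$. As $\theta$ identifies the extensions $\bfV(m)$ and $\bfV\bfF(m)$, it follows from (T3) that
\[ z_T\,m=m'\,z_A\quad\text{in }M\otimes\bA. \]
Suppose that $z_T\in Z_T$. Then $m'z_A\in M$. The $\bQ$-linear map $Z_A\to M$, $a\mapsto m'a$, is injective and hence has a linear retraction. So $z_A\in Z_A$. In the same way, $z_A\in Z_A$ implies $z_T\in Z_T$. The claim now follows from Proposition \ref{prop:graph}.

Replacing $u_P$ with $u_Pz_P$, we may thus assume that $\theta=\bfV(u)$ on all tori and all abelian varieties. Let $G$ be an extension of an abelian variety $A$ by a torus $T$, with class $m$. By (T3) again, $u_T\,m=\bfF(m)\,u_A$. So there is an isomorphism $u_G:G\to\bfF(G)$ in $\ucS_k$ which induces $u_T$ and $u_A$. The difference $\theta_G-\bfV(u_G)$ factors through a $\Gamma$-homomorphism $\bfV A\to\bfV\bfF(T)$, which vanishes by (T2). Hence $\theta_G=\bfV(u_G)$. As $\bfV$ is faithful, $u_G$ is natural in $G$. As $\theta_G$ maps $\bfT G$ onto $\bfT\bfF(G)$, each $u_G$ is an isomorphism in $\cS_k$. This proves (ii).
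\end{proof}

\begin{remark}
The idelic twists cannot be omitted in (i): we have $\bfF_z\cong\id$ if and only if $z\in\widehat\bZ^*\cdot\prod_PZ_P^*$. Indeed, suppose that $\bfF_z\cong\id$. After multiplication by an element of $\prod_PZ_P^*$, the family $z$ stabilizes every $\Gamma$-stable lattice. It then acts on torsion points and stabilizes all finite subgroups, including the graphs in the proof of Lemma \ref{lem:finite}. So it defines an automorphism of the identity functor of $\cF_k$, which lies in $\widehat\bZ^*$ by Lemma \ref{lem:scalar}. The converse is clear.
\end{remark}

\subsection{General algebraic groups}

For an abelian variety $A$, let $M_A:=H^1(A,{\mathcal O}_A)^*$. Consider the group of pairs $(\tau,(g_A)_{A\in J})$, where $\tau\in\Aut(k)$ and each $g_A$ is a $\tau$-semi-linear automorphism of $M_A$ commuting with $D_A$. Let $N_k$ be its quotient by the normal subgroup $k^*$ of scalars.

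\begin{corollary}\label{cor:all}
Restriction to semi-abelian varieties yields a split exact sequence
\[ 1\longrightarrow N_k\longrightarrow\Aut(\cC_k)\longrightarrow(k^*/k^{*2})\rtimes\Aut(k)\longrightarrow1. \]
\end{corollary}

\begin{proof}
Let $\cU$ be the category of vector groups, and $\cS^+$ that of the groups with semi-abelian neutral component. The objects of $\cU$ are those on which all non-zero integers act invertibly. Those of $\cS^+$ are the ones receiving no non-zero morphism from $\cU$, and those of $\cS_k$ are the divisible objects of $\cS^+$. So every autoequivalence preserves these subcategories. By Theorem \ref{thm:main}, this defines the restriction map, which is split by twists and base changes.

Let $\bfF$ lie in the kernel, with an isomorphism $u:\id\to\bfF$ on $\cS_k$. Every $S\in\cS^+$ is the quotient of $S^0\times M$ by a finite subgroup, for some finite group $M$. Embedding $M$ in a torus, we obtain an embedding of $S$ in some $G\in\cS_k$. As $G/S\in\cS_k$, the map $u_G$ restricts to an isomorphism $S\to\bfF(S)$. Graph embeddings show that this is independent of $G$ and natural in $S$. Thus, $\bfF\cong\id$ on $\cS^+$. On $\cU$, which is the category of finite-dimensional $k$-vector spaces, we have $\bfF\cong\tau_*$ for a unique $\tau\in\Aut(k)$.

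The Serre subcategories $\cU,\cS^+$ form a torsion pair, and there are no non-zero morphisms from $\cS^+$ to $\cU$. By \cite[Lem.~2.5]{Br2}, $\cC_k$ is equivalent to the category of triples $(U,S,\xi)$, where $U\in\cU$, $S\in\cS^+$ and $\xi\in\Ext^1(S,U)$. So the autoequivalences extending $\tau_*$ on $\cU$ and $\id$ on $\cS^+$ correspond to the bi-functorial isomorphisms $\Ext^1(S,U)\to\Ext^1(S,\tau_*U)$.

Let $A$ be the largest abelian variety quotient of $S^0$. The extension groups of a finite group by $U$ vanish in all degrees, and $\Hom(T,U)=\Ext^1(T,U)=0$ for any torus $T$. By \cite[\S3.2.3]{Br2}, it follows that
\[ \Ext^1(S,U)\cong\Ext^1(A,U)\cong\Hom_k(M_A,U). \]
By Yoneda's lemma, the above isomorphisms correspond to the $\tau$-semi-linear automorphisms of the functor $A\mapsto M_A$ on $\ucA_k$, that is, to the families $(g_A)_{A\in J}$. Two families give isomorphic functors exactly when they differ by automorphisms of the identity functors of $\cU$ and $\cS^+$. The former are the elements of $k^*$. The latter act on abelian varieties by one and the same sign, by Proposition \ref{prop:graph}. So the kernel is $N_k$.
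\end{proof}

\subsection{Abelian varieties up to isogeny: a counterpart}

We finally show that Theorem \ref{thm:main}(i) fails completely once isogenies are inverted.

\begin{proposition}\label{prop:forget}
The categories $\ucA_k$ and $\ucA_{k'}$ are equivalent for all finitely generated fields $k,k'$ of characteristic $0$.
\end{proposition}

\begin{proof}
The category $\ucA_k$ is semi-simple with countably many simple objects, and each $D_A$ is a finite-dimensional division algebra over $\bQ$ admitting a positive involution. So it suffices to show that every such algebra $\Delta$ occurs for infinitely many $A\in J$.

There is a complex abelian variety with endomorphism algebra $\Delta$ (Albert; see \cite{Sh}). By specialization \cite[\S1]{No}, there is also one over $\bar\bQ$, say $B$. Let $L/k$ be a finite Galois extension over which $B$ and its endomorphisms are defined, and let $A_1,\ldots,A_r\in J$. By Cassels' theorem, there is an embedding $L\hookrightarrow\bQ_p$, with $p$ odd, such that the $A_i$ and all conjugates of $B$ have good reduction at the induced valuation $w$. By \eqref{eqn:move} applied to $L$, there exists $a\in L^*$ with $w(a)=1$ and $w(\gamma a)=0$ for all $\gamma\neq1$ in $\Gal(L/k)$.

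Then $B^a$ has bad reduction at $w$, while its other conjugates have good reduction. So the Weil restriction $A$ of $B^a$ to $k$ satisfies
\[ \End(A)_\bQ\cong\bigoplus_{\gamma\in\Gal(L/k)}\Hom(\gamma_*B^a,B^a)_\bQ=\End(B^a)_\bQ\cong\Delta. \]
As $A_L$ has bad reduction at $w$, the simple abelian variety $A$ is isogenous to none of the $A_i$.
\end{proof}

\begin{thebibliography}{KLOS}

\bibitem[BO]{BO} A.~Bondal, D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. {\bf125} (2001), 327--344.

\bibitem[Br1]{Br1} M.~Brion, \emph{Commutative algebraic groups up to isogeny}, Doc. Math. {\bf22} (2017), 679--725.

\bibitem[Br2]{Br2} M.~Brion, \emph{Commutative algebraic groups up to isogeny. II}, arXiv:1612.03634.

\bibitem[Ca]{Ca} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. {\bf14} (1976), 193--198 and 479--480.

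\bibitem[FJ]{FJ} G.~Frey, M.~Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. {\bf28} (1974), 112--128.

\bibitem[FW]{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, third edition, Vieweg, 1992.

\bibitem[GMR]{GMR} D.~Garc\'{\i}a-Lucas, L.~Margolis, \'A.~del R\'{\i}o, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. {\bf783} (2022), 269--274.

\bibitem[He]{He} M.~Hertweck, \emph{A counterexample to the isomorphism problem for integral group rings}, Ann. of Math. {\bf154} (2001), 115--138.

\bibitem[KLOS]{KLOS} J.~Koll\'ar, M.~Lieblich, M.~Olsson, W.~Sawin, \emph{Topological reconstruction theorems for varieties}, arXiv:2003.04847.

\bibitem[KS]{KS} I.~Karshon, M.~Shusterman, \emph{Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, arXiv:2601.01251.

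\bibitem[No]{No} R.~Noot, \emph{Abelian varieties -- Galois representation and properties of ordinary reduction}, Compositio Math. {\bf97} (1995), 161--171.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Po1]{Po1} F.~Pop, \emph{On Grothendieck's conjecture of birational anabelian geometry}, Ann. of Math. {\bf139} (1994), 145--182.

\bibitem[Po2]{Po2} F.~Pop, \emph{Alterations and birational anabelian geometry}, in: Resolution of singularities, Progr. Math. {\bf181}, Birkh\"auser, 2000, 519--532.

\bibitem[RS]{RS} K.~Roggenkamp, L.~Scott, \emph{Isomorphisms of $p$-adic group rings}, Ann. of Math. {\bf126} (1987), 593--647.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Zeta and $L$ functions}, in: Arithmetical algebraic geometry, Harper and Row, 1965, 82--92.

\bibitem[Sh]{Sh} G.~Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. {\bf78} (1963), 149--192.

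\bibitem[ST]{ST} M.~Sa\"{\i}di, A.~Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, arXiv:1909.08829.

\bibitem[Sz]{Sz} T.~Szamuely, \emph{Groupes de Galois de corps de type fini (d'apr\`es Pop)}, Ast\'erisque {\bf294} (2004), 403--431.

\bibitem[Uc]{Uc} K.~Uchida, \emph{Isomorphisms of Galois groups of algebraic function fields}, Ann. of Math. {\bf106} (1977), 589--598.

\bibitem[vD]{vD} R.~van Dobben de Bruyn, \emph{Automorphisms of categories of schemes}, arXiv:1906.00921.

\bibitem[We]{We} A.~Weiss, \emph{Rigidity of $p$-adic $p$-torsion}, Ann. of Math. {\bf127} (1988), 317--332.

\end{thebibliography}

\end{document}
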